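# The number of nests in critical percolation on a strip and on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2002 de Gier conjectured product formulas for the distribution of the number of nests of the link pattern in the dense $O(1)$ loop model, on a strip and on a cylinder. In terms of critical bond percolation on the square lattice, this is the number of boundary sites of a macroscopic cluster. We prove both conjectures, together with the generalization due to Alcaraz, Pyatov and Rittenberg. We also find the exact distribution of the number of boundary sites in the cluster of a given site. In the half-plane with diagonal boundary, this number equals $k$ with probability $\frac{3}{(k+1)4^k}\binom{2k-2}{k-1}$.

## 1. Introduction

In each unit square of the upper half-plane, draw one of the two diagonals, independently and with probability $1/2$ each. The connected components of the resulting graph on $\mathbb Z\times\mathbb Z_{\ge0}$ are the *clusters*. A cluster is *even* or *odd* according to the parity of $i+j$ at its vertices $(i,j)$. The even clusters are those of critical bond percolation on a square lattice cut along a diagonal, and the odd clusters are the dual ones. We call the vertices $(i,0)$ *boundary sites*.

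Clusters are separated by disjoint curves. These curves join the *points* $i=(i-\frac12,0)$ in pairs, called *arcs*, and the arcs form the *link pattern*. A *nest* is an arc covered by no other arc, together with all the arcs below it. We write $\nu(\pi)$ for the number of nests of a pattern $\pi$. We consider two geometries.

*The strip of width $L$.* Keep the squares of $[0,L]\times[0,\infty)$. Connect all vertices $(0,2j)$ to form the left wall, and all vertices $(L,2j)$ to form the right wall. The link pattern $\pi$ is a noncrossing matching of $L$ points, with one point unmatched if $L$ is odd. Its law is the stationary law of the raise and peel model [9].

For odd $L$, let $\hat\pi$ be obtained by adding a point on the far left and joining it to the unmatched point. For even $L$, put $\hat\pi=\pi$. Then $\nu(\hat\pi)-1$ is the number of sites $(i,0)$, $0<i<L$, connected to the right wall.

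*The cylinder of circumference $L=2n$.* Take the first coordinate modulo $2n$. The pattern now also records which of the two boundary intervals each arc covers. The uncovered sites alternate with the nests. They are the boundary sites of the only cluster that both meets the boundary and winds around the cylinder. So this cluster has exactly $\nu$ boundary sites.

De Gier [7] conjectured product formulas for the law of $\nu$ in both geometries, for even $L$. Alcaraz, Pyatov and Rittenberg [2] extended the first conjecture to all $L$ and to patterns of restricted depth (see also [8]). As far as I know, these conjectures have remained open. Through correspondences of Razumov–Stroganov type they are also phrased in terms of symmetric fully packed loops. Here we work with the loop model only, and use no such correspondence.

With $(a)_k=a(a+1)\cdots(a+k-1)$, define
$$F_{d,\alpha}(z)=\sum_{m=0}^{d}\frac{(\alpha)_m}{m!}\,z^m\prod_{j=0}^{m-1}\frac{(2d-2j)(2d+2\alpha+1+2j)}{(2d-j)(2d+2\alpha+1+j)}.\tag{1.1}$$
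We shall see that, for $\alpha>0$,
$$F_{d,\alpha}(1)=\frac{d!\,(\alpha+1)_d\,(2\alpha/3+d+1)_d}{(2d)!\,(\alpha/3+1)_d}.\tag{1.2}$$
For $0\le d\le\lfloor (L-1)/2\rfloor$, let $\mathcal D(L,d)$ be the set of strip patterns for which $\hat\pi$ consists of $\lfloor (L-1)/2\rfloor-d$ concentric arcs around a matching $\pi'$ with $d+1$ arcs. For the largest $d$ this is no restriction, and $\pi'=\hat\pi$.

**Theorem 1.** *On the strip of width $L$,*
$$\mathbb E\big[z^{\nu(\pi')-1}\,\big|\,\pi\in\mathcal D(L,d)\big]=\frac{F_{d,L-2d}(z)}{F_{d,L-2d}(1)}.$$

For $L=2n$ and $d=n-1$ this can be rewritten as
$$\mathbb P(\nu=k)=k\,\frac{4^{n+k}}{27^n}\,\frac{(1/2)_{n+k}}{(1/3)_{2n}}\,\frac{(3n+1)!\,(2n-k-1)!}{n!\,(n-k)!\,(2n+k+1)!},$$
which is de Gier's first conjecture. The next theorem settles the second.

**Theorem 2.** *On the cylinder of circumference $2n$, for $1\le k\le n$,*
$$\mathbb P(\nu=k)=3nk\binom{2k}{k}\frac{(n+k-1)!\,(2n-k-1)!}{(n-k)!\,(2n+k)!}.$$

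The same argument applies to the cluster of a fixed site. Let $s$ be the number of boundary sites in the cluster of $(0,0)$.

**Theorem 3.** *On the cylinder of circumference $2n$, for $1\le k\le n$,*
$$\mathbb P(s\ge k)=\frac{3k-1}{k\,2^{2k-1}}\binom{2k-2}{k-1}\prod_{j=1}^{k-1}\frac{4n^2-4j^2}{4n^2-j^2}.\tag{1.3}$$

**Corollary 4.** *In the half-plane, for all $k\ge1$,*
$$\mathbb P(s=k)=\frac{3}{(k+1)\,4^k}\binom{2k-2}{k-1}.$$

The first values are $\frac38,\frac18,\frac9{128},\frac3{64}$. Theorems 1 and 2 also give the scaling limit of the boundary mass of the large cluster, with no unknown constant.

**Corollary 5.** *Let $\alpha=1$ for strips of odd width, $\alpha=2$ for strips of even width, and $\alpha=3/2$ for cylinders. As $L\to\infty$, the number of nests (of $\hat\pi$, on the strip) divided by $L^{2/3}$ converges, in law and in all moments, to the distribution with density*
$$\frac{3}{\Gamma(\alpha/3)}\,x^{\alpha-1}e^{-x^3},\qquad x>0.$$

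The closest earlier result is due to de Gier, Pyatov and Zinn-Justin [10], who computed the probability of $\mathcal D(L,d)$. This amounts to the case $z=0$ of Theorem 1. The case $k=2$ of Theorem 3 is a result of Fonseca and Zinn-Justin [15], from which Romik [21] deduced the value $3/8$. Romik's paper and the recent work [1] concern events involving a fixed finite set of points, whereas $\nu$ and $s$ depend on the whole boundary. The exponent $2/3$ agrees with the half-plane one-arm exponent $1/3$, which Ikhlef and Ponsaing [18] and Zhou [24] studied through a different exact observable.

Part of our argument parallels Ciucu and Krattenthaler's enumeration of centered lozenge tilings [5]. They reduce their problem to a lattice path determinant in which one path is out of place, and treat this determinant as an unknown polynomial. They pin it down by its factors, its degree, a reflection symmetry and special values, and then show that an explicit hypergeometric sum has the same properties. We likewise use factors and a degree bound in the uniqueness step for the generating function of $\nu$. On the strip its coefficients are lattice path determinants with one starting point skipped. On the cylinder we obtain a reflection symmetry directly from the model.

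Section 2 derives the theorems and corollaries from three lemmas. The lemma for the cylinder is proved in Section 3 and the lemma for the strip in Section 4. Section 5 determines the polynomials that have the reflection symmetry.

## 2. Outline of proofs

Put
$$y=y(z)=z(1-z)^{-3/2}.$$
Every formal Laurent series in $z$ can be expanded in powers of $y$. Call a polynomial $f$ *$(d,\alpha)$-even* if $\deg f\le d$ and the expansion of $(1-z)^\alpha f(z)$ contains none of $y,y^3,\dots,y^{2d-1}$. Lemma 11 states that $F_{d,\alpha}$ is $(d,\alpha)$-even, and that for $\alpha>0$ its multiples are the only such polynomials.

The reflection $y\mapsto-y$ has a rational parametrization. Throughout, let
$$\rho=p(1-p),\qquad \zeta=-\frac{p}{(1-p)^2}.$$
Since $1-\zeta=(1-\rho)/(1-p)^2$, we have $y(\zeta)=-y(\rho)$. Also $y(\rho)=p+O(p^2)$. Hence a Laurent series $\Phi(z)$ satisfies
$$\Phi(\rho)+\Phi(\zeta)=O(p^{2n})\tag{2.1}$$
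if and only if its expansion in $y$ has no even power below $y^{2n}$.

**Proof of Theorem 1.** Let
$$P(z)=\sum_{\pi\in\mathcal D(L,d)}\mathbb P(\pi)\,z^{\nu(\pi')-1}.\tag{2.2}$$
By Lemma 10, $P$ is $(d,L-2d)$-even. By Lemma 11 it is a multiple of $F_{d,L-2d}$. ∎

**Proof of Theorem 2.** The case $n=1$ is trivial, so let $n\ge2$. By Lemma 7, the polynomial $G(z)=\mathbb E z^\nu$ satisfies (2.1). Write $G=zf=y(1-z)^{3/2}f$, where $\deg f\le n-1$. Then $f$ is $(n-1,\frac32)$-even, so it is a multiple of $F_{n-1,3/2}$. By (1.1) and (1.2),
$$[z^{k-1}]F_{n-1,3/2}=\frac{(3/2)_{k-1}}{(k-1)!}\,\omega_k,\qquad F_{n-1,3/2}(1)=\frac{4n^2-1}{3n},$$
where
$$\omega_k=\prod_{j=1}^{k-1}\frac{4n^2-4j^2}{4n^2-(j+1)^2}.$$
Since $G(1)=1$, the quotient of these two expressions is $\mathbb P(\nu=k)$. Writing it with factorials gives the theorem. ∎

**Proof of Theorem 3.** Again let $n\ge2$. Let $R_k$ be the expected number of even clusters with exactly $k$ boundary sites, and put $R(z)=\sum_{k=1}^nR_kz^k$. Rotation invariance gives $\mathbb P(s=k)=kR_k/n$.

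Lemma 7 gives $R(\rho)+R(\zeta)=n\rho\zeta+O(p^{2n})$. Since $\rho\zeta=3-1/\rho-1/\zeta$, the Laurent polynomial
$$\Phi(z)=\frac1z-\frac32+\frac{R(z)}n$$
satisfies (2.1). By Lemma 11, so does
$$\frac{F_{n,-3/2}(z)}{z}=y^{-1}(1-z)^{-3/2}F_{n,-3/2}(z)=\frac1z-\frac32+\cdots .$$
Their difference is a polynomial of degree at most $n$ with no constant term. As in the previous proof, it is a multiple of $zF_{n-1,3/2}$.

Put $r_k=\frac{(-3/2)_{k+1}}{(k+1)!}=\frac{3\,(1/2)_{k-1}}{4\,(k+1)!}$. For $1\le k\le n$, formula (1.1) gives
$$[z^{k+1}]F_{n,-3/2}=r_k\omega_k\,\frac{2(n-k)(2n+k-1)(2n+k)}{(2n-1)^2(2n+1)},$$
$$[z^{k-1}]F_{n-1,3/2}=\tfrac43\,r_k\omega_k\,k(k+1)(2k-1).$$
Moreover,
$$2(n-k)(2n+k-1)(2n+k)=(2n-1)(4n^2+6k^3-2k)-(6n-2)\,k(k+1)(2k-1).$$
So there is a constant $\gamma$, independent of $k$, such that
$$\mathbb P(s=k)=k\,r_k\omega_k\left(\frac{4n^2+6k^3-2k}{4n^2-1}+\gamma\,k(k+1)(2k-1)\right).\tag{2.3}$$

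Let $T_k$ be the right side of (1.3), so that $T_1=1$ and $T_{n+1}=0$. The identity
$$(k+1)(3k-1)(4n^2-k^2)-(2k-1)(3k+2)(2n^2-2k^2)=\tfrac{3k}2\,(4n^2+6k^3-2k)$$
shows that $T_k-T_{k+1}$ is the right side of (2.3) with $\gamma=0$. These differences already sum to $1$, and the coefficient of $\gamma$ in (2.3) is positive for every $k$. Therefore $\gamma=0$. ∎

**Proof of Corollary 4.** In the half-plane the cluster of the origin is almost surely finite [17]. Use the same diagonals in $[-n,n]\times[0,\infty)$ for the half-plane and the cylinder. Then the two clusters of the origin coincide with probability tending to $1$. Letting $n\to\infty$ in (2.3), with $\gamma=0$, gives $\mathbb P(s=k)=kr_k$. ∎

**Proof of Corollary 5.** In each case the number of nests minus one has generating function proportional to $F_{d,\alpha}$, with $d\sim L/2$. The coefficient of $z^m$ in (1.1) is
$$f_m=\frac{(\alpha)_m}{m!}\prod_{j=0}^{m-1}\left(1-\frac{j(3j+2\alpha+1)}{(2d-j)(2d+2\alpha+1+j)}\right),$$
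and we put $f_m=0$ for $m>d$. For fixed $x>0$ and $m=\lfloor xL^{2/3}\rfloor$, this gives
$$L^{-2(\alpha-1)/3}f_m\longrightarrow x^{\alpha-1}e^{-x^3}/\Gamma(\alpha).$$
The $j$-th factor of the product lies between $0$ and $\exp\big(-3j^2/(2d(2d+2\alpha+1))\big)$. Hence the left side is at most $Ce^{-cx^3}$, with constants $C,c>0$ independent of $L$ and $x$. Dominated convergence gives both assertions. ∎

## 3. Reduction to a single row

We work on the cylinder of circumference $2n\ge4$. A *$p$-row* is a row of squares in which each diagonal runs from northwest to southeast with probability $p$, independently of the others.

Attaching a $p$-row at the bottom of the cylinder acts on link patterns by a stochastic matrix $T(p)$. We use the standard fact that **the matrices $T(p)$, $0<p<1$, commute** (see [13], and [21, Section 1]). It follows from the Yang–Baxter equation. That equation only rearranges curves inside a disc, so it also respects the record of which interval each arc covers.

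**Lemma 6.** *The law of the link pattern is unchanged if the bottom row is a $p$-row, for any $0<p<1$.*

*Proof.* The original law $\mu$ is stationary for $T(1/2)$. A given row of alternating diagonals produces the same pattern whatever lies above it, so the stationary law is unique. By commutativity, $\mu T(p)$ is also stationary for $T(1/2)$. ∎

We now choose the weight of a boundary site so that a local factor vanishes. Baxter's derivation of the $TQ$ relation [4] makes a similar choice, and Stroganov [22] determined the $Q$-function of the related spin chain from a divisibility condition like the one below.

**Lemma 7.** *With $G$ and $R$ as in Section 2,*
$$G(\rho)+G(\zeta)=O(p^{2n}),\qquad R(\rho)+R(\zeta)=n\rho\zeta+O(p^{2n}).$$

*Proof.* Let the bottom row be a $p$-row. Its even vertices are $\tau_j=(2j,0)$ and $\sigma_j=(2j-1,1)$, for $j\in\mathbb Z/n$. The edge $\sigma_j\tau_j$ is present with probability $p$, and the edge $\tau_j\sigma_{j+1}$ with probability $1-p$. These $2n$ edges are independent. Call $j$ a *bridge* if both edges at $\tau_j$ are present.

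Write $|C|$ for the number of boundary sites of a cluster $C$, which may be zero. Define
$$U=\mathbb E\sum_C\zeta^{|C|},$$
where $C$ runs over the clusters containing at least one $\sigma_j$. Define $V$ in the same way, but with the sum restricted to clusters that also wind around the cylinder. We compute $U$ and $V$ in two ways.

*Step 1. $p^{2n}$ is a factor of $U$ and of $V$.* If $j$ is not a bridge, then $\tau_j$ is isolated or a leaf. So the configuration above height $1$ and the set $J$ of bridges together determine which $\sigma_j$ are connected to each other, and which of their clusters wind.

For $S\ne\emptyset$, let $E_{J,S}$ be the event that, once the bridges in $J$ are added, $S$ is the set of indices of the $\sigma_j$ in one cluster. In the case of $V$, require also that this cluster winds. This event depends only on the configuration above height $1$. Hence $U$ and $V$ have the form
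$$\sum_{J,S}\mathbb P(E_{J,S})\prod_{j}w_j,$$
where, writing $[\,\cdot\,]$ for an indicator,
$$w_j=\begin{cases}\rho\,\zeta^{[j\in S]}&\text{if }j\in J,\\[2pt] \rho+p^2\zeta^{[j\in S]}+(1-p)^2\zeta^{[j+1\in S]}&\text{if }j\notin J.\end{cases}$$

Suppose $S\ne\mathbb Z/n$. Then some $j$ has $j\notin S$ and $j+1\in S$. If $E_{J,S}$ is nonempty, this $j$ is not in $J$, and
$$w_j=\rho+p^2-p=0.$$
So only $S=\mathbb Z/n$ contributes. In that case every $w_j$ equals $-p^2/(1-p)$ or $p^2(\zeta-1)$. Thus $U$ and $V$ are rational functions of $p$ that are $O(p^{2n})$.

*Step 2. $U$ and $V$ in terms of $R$ and $G$.* By Lemma 6, the expected sum of $\zeta^{|C|}$ over even clusters with $|C|\ge1$ is $R(\zeta)$. Among these clusters, the ones containing no $\sigma_j$ are the isolated $\tau_j$, which contribute $n\rho\zeta$.

Next consider a cluster that contains some $\sigma_j$ and has $|C|=0$. It is a cluster of the upper configuration from which no edge leads down. The upper configuration is a shifted copy of the original model. If one of its clusters contains $k$ of the $\sigma_j$, it has no downward edge with probability $\rho^k$. These clusters therefore contribute $R(\rho)$, and
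$$U=R(\zeta)-n\rho\zeta+R(\rho).$$

The same division applies to $V$, except that isolated vertices do not wind. Rotating by one unit shows that the winding boundary cluster has a given parity and $k$ sites with probability $\frac12\mathbb P(\nu=k)$. Hence
$$V=\tfrac12G(\zeta)+\tfrac12G(\rho).$$
Both identities hold for $0<p<1$, and so hold as identities of rational functions. Step 1 completes the proof. ∎

## 4. Enumeration of nests and lattice path determinants

We now work on the strip of width $L=2n+\varepsilon$, where $\varepsilon\in\{0,1\}$. Let $\chi(r)=0,1,-1$ for $r\equiv0,1,2\pmod 3$, respectively. For a sequence $b$ of integers, put
$$C(b,\pi)=\prod_{(i<j)\text{ arc of }\pi}\chi\Big(\#\{l:i\le b_l<j\}-\frac{j-i-1}2\Big).$$
Also put
$$K_n=\prod_{1\le i\le j\le n}(1-u_iu_j)\prod_{1\le i<j\le n}(u_j-u_i)(1+u_j+u_iu_j)(1+u_i+u_j).$$

We need two published results. The first is the formula of Di Francesco and Zinn-Justin [12] (see also [10]), taken at loop weight $1$. There is a constant $Z_L>0$ such that, whenever $1\le b_1\le\dots\le b_n$ and $b_j\le2j-1+\varepsilon$,
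$$Z_L\sum_\pi C(b,\pi)\,\mathbb P(\pi)=\Big[\prod_{j=1}^nu_j^{b_j-1}\Big]\;K_n\prod_{j=1}^n(1+u_j+u_j^2)^\varepsilon.\tag{4.1}$$

The second is an antisymmetrization identity going back to [11, 12] and proved in [23, 14]. For every symmetric power series $H(u_0,\dots,u_d)$,
$$\begin{aligned}&\Big[\prod_{j=0}^du_j^{2j}\Big]\,H\prod_{i\le j}(1-u_iu_j)\prod_{i<j}(u_j-u_i)(1+u_j+u_iu_j)\\&\qquad=\Big[\prod_{j=0}^du_j^{2j}\Big]\,H\prod_{i<j}(u_j-u_i)\prod_{j=0}^d(1+u_j)^j.\end{aligned}\tag{4.2}$$

The partial sums in [10, 12] allow two positions for each free entry of $b$. Allowing three positions, suitably weighted, counts nests. The weights in the proof below are a degenerate case of those of boundary loop models [19].

**Lemma 8.** *Let $h,d\ge0$, and let $\pi$ be a noncrossing perfect matching of $2(h+d+1)$ points. Let $b$ range over the sequences*
$$(1,2,\dots,h+1,\beta_1,\dots,\beta_d),\qquad\beta_j\in\{h+2j-1,\;h+2j,\;h+2j+1\}.$$
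*Then*
$$\sum_bz^{\#\{j:\,\beta_j=h+2j+1\}}\,C(b,\pi)$$
*equals $z^{\nu(\pi')-1}$ if $\pi$ consists of $h$ concentric arcs around a matching $\pi'$, and equals $0$ otherwise.*

*Proof.* Give the point $i$ the color $c_i=2\#\{l:b_l<i\}-i-h\pmod3$. The factor of an arc $(i<j)$ in $C(b,\pi)$ is then $\theta(c_j-c_i)$, where
$$\theta(0)=-1,\qquad\theta(1)=1,\qquad\theta(2)=0.$$

Put $e=h+2d+2$. A point $i\le h+1$ has color $i-h-2$, and the point $e+r$, for $0\le r\le h$, has color $-r$. The remaining points form the *couples* $(h+2j,h+2j+1)$, $1\le j\le d$. The $j$-th couple has colors $(0,2)$, $(0,1)$ or $(2,1)$ according as $\beta_j$ is $h+2j+1$, $h+2j$ or $h+2j-1$.

Each point lies on exactly one arc, and $\theta(0)+\theta(1)+\theta(2)=0$. So the sum of the colorings $(0,1)$ and $(2,1)$ may be replaced by minus the coloring $(1,1)$. Each couple then has two states:

- state A, with colors $(0,2)$ and weight $z$;
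- state B, with colors $(1,1)$ and weight $-1$.

Consider an assignment of states with nonzero contribution. All of $e,\dots,e+h$ are right ends of arcs, since otherwise two neighbors among them would be joined, giving the factor $\theta(-1)=0$.

The partner $i$ of $e$ has the parity of $h+1$. If $i>h+1$, then $i$ is the second member of a couple. Since $c_e=0$, this couple is in state A, and so $c_{i-1}=0$. If $i-1$ were a left end, it would be joined to $e+1$, again giving $\theta(-1)=0$. Thus $i-1$ is a right end of color $0$, and we repeat the argument with its partner.

This produces a chain of adjacent arcs from some point $i\le h+1$ to $e$, with consecutive arcs linked by couples in state A. The $h$ points beyond $e$ need partners to the left of $i$, so $i=h+1$. Hence $\pi$ has the stated form, and the chain consists of the outermost arcs of $\pi'$. These arcs and the $h$ concentric arcs all have factor $\theta(1)=1$. The couples in the chain contribute $z^{\nu(\pi')-1}$.

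The remaining arcs and couples split into cycles. Each cycle consists of couples $(g_1,g_1+1),\dots,(g_k,g_k+1)$, the arc $(g_1,g_k+1)$, and the arcs $(g_t+1,g_{t+1})$ immediately below it. An arc of the latter kind has factor $0$ unless its two couples are in the same state. If all $k$ couples are in state A, the upper arc gives $\theta(2)=0$. If all are in state B, the couples and arcs give $(-1)^k\theta(0)^k=1$. So every cycle contributes $1$. ∎

Let $\alpha=L-2d$ and $X=u+u^2$. Define a $d\times(d+1)$ matrix $M$ by
$$M_{i,m}=[u^{2i-1}]\,(1+u)^{\alpha+i-1}X^m=\binom{\alpha+i+m-1}{2i-1-m},\qquad1\le i\le d,\quad 0\le m\le d.$$

**Lemma 9.** *With $P$ as in (2.2), the coefficient of $z^m$ in $Z_LP(z)$ is the determinant of $M$ with column $m$ deleted.*

*Proof.* We apply Lemma 8 to $\hat\pi$, with $h=\lfloor(L-1)/2\rfloor-d$. Note that $\alpha=2h+2-\varepsilon$.

For odd $L$ we first check that
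$$C\big((1,b_1+1,\dots,b_n+1),\hat\pi\big)=C(b,\pi).$$
The left side is the right side times the factor of the added arc, so we may assume $C(b,\pi)\ne0$. By induction from the innermost arcs outwards, every argument of $\chi$ in $C(b,\pi)$ is then at least $1$. Thus each nest of $\pi$ covers at least as many entries of $b$ as it has arcs. There are $n$ entries and $n$ arcs, so equality holds and every entry is covered. The added arc therefore has factor $\chi(1)=1$. This argument also shows that (4.1) holds for $b_1=0$, when both sides vanish.

In (4.1), extract the coefficients in the first $h+1-\varepsilon$ variables one at a time. Each extraction sets a variable equal to zero, and
$$K_n(0,u_2,\dots,u_n)=K_{n-1}(u_2,\dots,u_n)\prod_{j\ge2}u_j(1+u_j)^2.$$
Summing over $b$ and using Lemma 8, we obtain
$$Z_LP(z)=\Big[\prod_{j=1}^du_j^{2j-1}\Big]K_d\prod_{j=1}^dw(u_j),\qquad w(u)=(z+X)(1+u)^\alpha\Big(1+\frac{u^2}{1+u}\Big)^{\varepsilon}.$$

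Now use (4.2) with
$$H=\prod_{j=0}^d\frac{w(u_j)}{(1+u_j)^2}\prod_{0\le i<j\le d}(1+u_i+u_j).$$
Set $u_0=0$ on both sides and cancel $w(0)=z$. Since $(u_j-u_i)(1+u_i+u_j)=X(u_j)-X(u_i)$, the Vandermonde determinant gives
$$Z_LP(z)=\det_{1\le i,j\le d}\Big([u^{2i-1}]\,w(u)(1+u)^{i-1}X^{j-1}\Big).$$

The factor $1+u^2/(1+u)$ only adds to each row the preceding one, so it may be dropped. The entries then become $zM_{i,j-1}+M_{i,j}$. Expand by linearity in the columns. Two columns coincide unless the first summand is chosen exactly for $j\le m$, for some $m$. That choice gives $z^m$ times the stated minor. ∎

The entry $M_{i,m}$ counts lattice paths with unit east and north steps from $(m,-2m)$ to $(2i-1,\alpha-i)$. So the coefficient of $z^m$ is the path determinant in which the $m$-th starting point is skipped. For $m=d$ it is a determinant of the Mills–Robbins–Rumsey type [20], which also occurs in the tiling problems of [6].

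**Lemma 10.** *The polynomial $P$ is $(d,\alpha)$-even.*

*Proof.* Append to $M$ a copy of its $i$-th row and expand the resulting zero determinant along that row. By Lemma 9,
$$[u^{2i-1}]\,(1+u)^{\alpha+i-1}P(-u-u^2)=0,\qquad1\le i\le d.$$
Put $u=-p$, $\eta=p/\sqrt{1-p}$ and $g=(1-p)^\alpha P(\rho)$. The equations become
$$\operatorname{Res}\;\eta^{-2i}g\,\frac{dp}{1-p}=0,\qquad 1\le i\le d,$$
and we have $dp/(1-p)=d\eta/\sqrt{1+\eta^2/4}$. Hence the expansion of $g$ in $\eta$ contains none of $\eta,\eta^3,\dots,\eta^{2d-1}$.

Finally, $1-\rho=(1-p)(1+\eta^2)$, so
$$(1-\rho)^\alpha P(\rho)=(1+\eta^2)^\alpha g,\qquad y(\rho)=\eta\,(1+\eta^2)^{-3/2}.$$
Since $y$ is an odd series in $\eta$, the expansion in $y$ contains none of $y,y^3,\dots,y^{2d-1}$. ∎

## 5. Evaluation of the polynomials

It remains to identify the $(d,\alpha)$-even polynomials. The hypergeometric identities in this section are classical; see [3, 16], and [20] for their connection with determinants of this type.

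**Lemma 11.** *If $2d+2\alpha+1>0$, then $F_{d,\alpha}$ is $(d,\alpha)$-even. If $\alpha>0$, then every $(d,\alpha)$-even polynomial is a multiple of $F_{d,\alpha}$, and (1.2) holds.*

*Proof.* We first attach to $f$ a polynomial whose factors we know, and bound its degree, as in [5, Section 5]. This gives uniqueness. We then check the reflection symmetry for $F_{d,\alpha}$, and finally compute its value at $1$.

*Step 1. Uniqueness for $\alpha>0$.* We have $dy/y=(1+z/2)\,dz/(z(1-z))$. Hence, for integers $k,m\ge0$,
$$[y^k]\,z^m(1-z)^\alpha=[z^{k-m}]\Big(1+\frac z2\Big)(1-z)^{\alpha+3k/2-1}=(-1)^{k-m}\,\frac{2\alpha+3m}{2\alpha+3k}\binom{\alpha+3k/2}{k-m}.$$
For $f=\sum_{m=0}^df_mz^m$, it follows that
$$[y^k]\,(1-z)^\alpha f=\frac{(-1)^k}{2\alpha+3k}\binom{\alpha+3k/2}{k}\frac{\Pi_f(k)}{(\alpha+k/2+1)_d},$$
where
$$\Pi_f(k)=\sum_{m=0}^df_m\,(2\alpha+3m)\,(-k)_m\,(\alpha+k/2+m+1)_{d-m}.$$

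If $f$ is $(d,\alpha)$-even, then $(k-1)(k-3)\cdots(k-2d+1)$ is a factor of $\Pi_f(k)$. The degree of $\Pi_f$ in $k$ is at most $d$, so $\Pi_f$ is a constant multiple of this product. The values $\Pi_f(0),\dots,\Pi_f(d)$ determine $f_0,\dots,f_d$ in turn. Thus the $(d,\alpha)$-even polynomials form a space of dimension at most one.

*Step 2. $F_{d,\alpha}$ is $(d,\alpha)$-even.* Bailey's cubic transformation [3] states that
$${}_3F_2\!\left[\begin{matrix}a,\ b-\frac12,\ a-b+1\\2b-1,\ 2a-2b+2\end{matrix};4z\right]=(1-z)^{-a}\,{}_3F_2\!\left[\begin{matrix}\frac a3,\ \frac{a+1}3,\ \frac{a+2}3\\ b,\ a-b+\frac32\end{matrix};\frac{27z^2}{4(1-z)^3}\right].$$
The coefficients of $z^0,\dots,z^{2d}$ on both sides are rational functions of $a$ and $b$, regular at $a=\alpha$, $b=\frac12-d$. At this point the first $d+1$ coefficients on the left are those of $F_{d,\alpha}$, and the next $d$ vanish. Therefore
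$$(1-z)^\alpha F_{d,\alpha}(z)=\sum_{k=0}^d\frac{(\alpha)_{3k}}{4^k\,k!\,(\frac12-d)_k\,(\alpha+d+1)_k}\,y^{2k}+O(z^{2d+1}),\tag{5.1}$$
which proves the claim.

*Step 3. The value at $z=1$.* Let $\alpha>0$. Since $\deg F_{d,\alpha}\le d$, we have $F_{d,\alpha}(1)=[z^{2d}]\,F_{d,\alpha}(z)/(1-z)$. Insert (5.1) and use
$$[z^{2d}]\,\frac{y^{2k}}{(1-z)^{\alpha+1}}=\frac{(\alpha+3k+1)_{2d-2k}}{(2d-2k)!},\qquad\frac1{(2d-2k)!}=\frac{4^k(-d)_k(\frac12-d)_k}{(2d)!}.$$
This gives
$$F_{d,\alpha}(1)=\frac{(\alpha)_{d+1}}{(2d)!}\sum_{k=0}^d(-1)^k\binom dk\frac{(\alpha+d+1+k)_d}{\alpha+3k}.$$

As a function of $k$, the last fraction is $(2\alpha/3+d+1)_d/(\alpha+3k)$ plus a polynomial of degree less than $d$. The alternating sum annihilates the polynomial. For the remaining term we use
$$\sum_{k=0}^d\binom dk\frac{(-1)^k}{k+x}=\frac{d!}{(x)_{d+1}}$$
with $x=\alpha/3$, and obtain (1.2). ∎

## References

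1. M. Akyazi-Zavadski, N. Berestycki and S. Chhita, *On Romik's rationality conjectures for critical percolation*, arXiv:2611.26570.
2. F. C. Alcaraz, P. Pyatov and V. Rittenberg, *Density profiles in the raise and peel model with and without a wall; physics and combinatorics*, J. Stat. Mech. (2008), P01006.
3. W. N. Bailey, *Products of generalized hypergeometric series*, Proc. London Math. Soc. (2) **28** (1928), 242–254.
4. R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982.
5. M. Ciucu and C. Krattenthaler, *The number of centered lozenge tilings of a symmetric hexagon*, J. Combin. Theory Ser. A **86** (1999), 103–126.
6. M. Ciucu and C. Krattenthaler, *Plane partitions II: 5½ symmetry classes*, arXiv:math/9808018.
7. J. de Gier, *Loops, matchings and alternating-sign matrices*, Discrete Math. **298** (2005), 365–388; arXiv:math/0211285.
8. J. de Gier, *Fully packed loop models on finite geometries*, in: Polygons, Polyominoes and Polycubes, Lecture Notes in Physics 775, Springer, 2009.
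9. J. de Gier, B. Nienhuis, P. A. Pearce and V. Rittenberg, *The raise and peel model of a fluctuating interface*, J. Stat. Phys. **114** (2004), 1–35.
10. J. de Gier, P. Pyatov and P. Zinn-Justin, *Punctured plane partitions and the q-deformed Knizhnik–Zamolodchikov and Hirota equations*, J. Combin. Theory Ser. A **116** (2009), 772–794.
11. P. Di Francesco and P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices*, arXiv:math-ph/0703015.
12. P. Di Francesco and P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation: reflecting boundary conditions and combinatorics*, J. Stat. Mech. (2007), P12009.
13. P. Di Francesco, P. Zinn-Justin and J.-B. Zuber, *Sum rules for the ground states of the O(1) loop model on a cylinder and the XXZ spin chain*, J. Stat. Mech. (2006), P08011.
14. T. Fonseca and P. Zinn-Justin, *On the doubly refined enumeration of alternating sign matrices and totally symmetric self-complementary plane partitions*, Electron. J. Combin. **15** (2008), R81.
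15. T. Fonseca and P. Zinn-Justin, *On some ground state components of the O(1) loop model*, arXiv:0901.1679.
16. I. Gessel and D. Stanton, *Strange evaluations of hypergeometric series*, SIAM J. Math. Anal. **13** (1982), 295–308.
17. T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. **56** (1960), 13–20.
18. Y. Ikhlef and A. Ponsaing, *Finite-size left-passage probability in percolation*, J. Stat. Phys. **149** (2012), 10–36.
19. J. L. Jacobsen and H. Saleur, *Conformal boundary loop models*, Nuclear Phys. B **788** (2008), 137–166.
20. W. H. Mills, D. P. Robbins and H. Rumsey, *Enumeration of a symmetry class of plane partitions*, Discrete Math. **67** (1987), 43–55.
21. D. Romik, *Connectivity patterns in loop percolation I: the rationality phenomenon and constant term identities*, Comm. Math. Phys. **330** (2014), 499–538.
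22. Yu. Stroganov, *The importance of being odd*, J. Phys. A **34** (2001), L179–L185.
23. D. Zeilberger, *Proof of a conjecture of Philippe Di Francesco and Paul Zinn-Justin related to the qKZ equations and to Dave Robbins' two favorite numbers*, Personal Journal of S. B. Ekhad and D. Zeilberger, 2007.
24. W. Zhou, *An exact strip observable and the half-plane one-arm probability for critical bond percolation on the square lattice*, arXiv:2609.18421.
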